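# Mixing Times of Down-Up Walks in Terms of Corank and Marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari, Liu, Oveis Gharan, Vinzant and Vuong proved that the down-up walk on a distribution over $\binom{[n]}{k}$ with a log-concave generating polynomial mixes from any start in $O(k\log k)$ steps. We sharpen both factors of this bound. Let $m=n-k$, and let $q$ be the largest probability that an element is absent from a sample. For $m\le k$ we prove the bound $O(k\min\{1,qm\}\log m)$ under the same hypothesis. For distributions that are also Rayleigh, such as determinantal distributions and random spanning trees, we prove $O(kq\log m)$. For the bases of an arbitrary matroid we prove $kq\log^{O(1)}n$. The relaxation time is always at least $kq$, so the last two bounds are tight up to their logarithmic factors on every instance. The main tool is a conditional relative entropy, given a noisy copy of the state, that decreases along the walk.

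## 1 Introduction

Consider a probability distribution $\mu$ on the $k$-element subsets of $[n]$, with generating polynomial $g_\mu(z)=\sum_S\mu(S)\prod_{i\in S}z_i$. We call $\mu$ *log-concave* when $\log g_\mu$ is concave on the positive orthant. Examples include the uniform distribution on the bases of a matroid [AOV18] and all strongly Rayleigh distributions [BBL09].

A step of the *down-up walk* $P$ removes a uniformly random element of the current set. It then completes the remainder to a $k$-set, chosen with probability proportional to $\mu$. We study the mixing time from the worst start,
$$t_{\rm mix}(\epsilon)=\min\Big\{t:\max_{S\in\operatorname{supp}\mu}\|P^t(S,\cdot)-\mu\|_{\rm TV}\le\epsilon\Big\},\qquad 0<\epsilon\le 1/4.$$

For log-concave $\mu$, Anari, Liu, Oveis Gharan and Vinzant [ALOV19] showed that the spectral gap is at least $1/k$. Cryan, Guo and Mousa [CGM21] obtained the same rate for entropy. Anari, Liu, Oveis Gharan, Vinzant and Vuong [ALOVV21] then removed the dependence on the starting set and proved
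$$t_{\rm mix}(\epsilon)=O(k\log(k/\epsilon)).\tag{1}$$

The coupon collector argument that matches (1) needs $k$ to be well below $n$. The opposite regime also matters: the spanning tree sampler of [RTF18, ALOVV21] walks on complements of trees, and in a dense graph these contain almost every edge. We measure the difference by two parameters,
$$m=n-k,\qquad q=\max_{x\in[n]}\ \mathbb P_{S\sim\mu}[x\notin S].$$
We assume throughout that $1\le k<n$ and that elements lying in no set of the support have been deleted. Thus $m/n\le q<1$.

The closest earlier result is due to Anari, Liu and Vuong [ALV22], building on work on domain sparsification [AD20, ADVY22]. For strongly Rayleigh distributions with $q=O(m/n)$, they proved mixing in $m\log^{O(1)}n$ steps, by an entropy argument that also depends on the mass of the starting set. For general matroids, [CGM21] gives $O(k(\log m+\log\log n))$, and Ercan [Erc26] recently determined when the gap equals $1/k$.

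Our first theorem strengthens (1) with no additional hypothesis.

**Theorem 1.** *For every log-concave $\mu$,*
$$t_{\rm mix}(\epsilon)=O\Big(k\cdot\min\{1,qm\}\cdot\log\frac{\min\{k,m\}}{\epsilon}\Big).$$

For example, when $q=O(m/n)$ the walk mixes in $O(m^2\log(m/\epsilon))$ steps, however large $k$ is.

Call $\mu$ *Rayleigh* if distinct elements are nonpositively correlated under every reweighting $\mu(S)\prod_{i\in S}\lambda_i$ with $\lambda>0$. Strongly Rayleigh distributions are both Rayleigh and log-concave.

**Theorem 2.** *If $\mu$ is log-concave and Rayleigh, then*
$$t_{\rm mix}(\epsilon)=O\Big(kq\cdot\log\frac{\min\{k,m\}}{\epsilon}\Big).$$

For complements of spanning trees of a bridgeless graph $(V,E)$, the parameter $q$ is the largest effective resistance of an edge. So on every edge-transitive graph, the sampler of [RTF18, ALOVV21] needs only $O(|V|\log(|V|/\epsilon))$ steps from any starting tree, where (1) gives $O(|E|\log(|E|/\epsilon))$.

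For matroids, negative correlation can be dropped at a polylogarithmic cost. We have not optimized the exponent.

**Theorem 3.** *If $\mu$ is uniform on the bases of a matroid, then $t_{\rm mix}(\epsilon)=O(kq\log^{28}(n)\log(n/\epsilon))$.*

The following lower bounds show in what sense these results are tight.

**Proposition 4.**

1. *Every log-concave $\mu$ has $t_{\rm mix}(\epsilon)\ge(kq-1)\log\frac1{2\epsilon}$.*
2. *For large $m$, $b\ge2$ and $k\ge m(b-1)$, some strongly Rayleigh $\mu$ has $q=1/b$ and $t_{\rm mix}(1/4)=\Omega(kq\log m)$.*
3. *For large $m$, $b\ge m^2$ and $k\ge 2b-m$, some log-concave $\mu$ has $q=m/(2b)$ and $t_{\rm mix}(\epsilon)=\Omega(kqm\log(1/\epsilon))$.*

In particular, every log-concave Rayleigh distribution with $kq\ge2$ satisfies
$$t_{\rm mix}(\epsilon)=\Theta(kq\log(1/\epsilon))\qquad\text{for all }\epsilon\le 1/(4m).$$
By item 2, the worst-case mixing time for given $k$ and $m\le k$ has order $k\log m$. By item 3, Theorem 2 fails for general log-concave distributions, and the factor $qm$ in Theorem 1 cannot be reduced. We do not settle whether the single logarithm of Theorem 2 suffices for all matroids.

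### 1.1 Techniques

We follow the set $H=[n]\setminus S$ of *holes*. Hide $H$ by adding each element to it independently with probability $s$. Let $D_s$ be the relative entropy to equilibrium, conditioned on the resulting set. We show that the walk decreases $D_s$ at least as fast as the amount of Fisher information that the noise destroys (Lemma 9). So it is enough to find a noise level that halves the Fisher information. The noise need not hide a constant fraction of the full relative entropy, a requirement that would cost a factor $\log(1/q)$ even for the uniform distribution.

To prove the halving, we reveal non-holes gradually, in a localization process in the sense of Chen and Eldan [CE22]. As in [ALV22], little entropy is lost while the marginals of the holes are small. Our process slows down on an element when its marginal grows, which removes the need for a union bound.

To handle arbitrary starts, we use the approximate exchange property of [ALOVV21]. We show that the current holes, together with some noise, have nearly as large a partition function as all the holes seen so far. This brings $D_s$ down to a polynomial in $m$, independently of $k$.

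### 1.2 Structure of the Paper

Section 2 collects background. Section 3 proves Theorems 1 and 2, deferring two lemmas to Sections 4 and 5. Section 6 proves Theorem 3, and Section 7 proves Proposition 4.

## 2 Preliminaries

Logarithms are natural, and constants in $O(\cdot)$ are absolute. We write $z^T=\prod_{x\in T}z_x$, and $\mathbf 1_U$ for the indicator vector of $U$. From now on $\mu$ is log-concave.

### 2.1 Holes

Let $\pi$ be the law of the $m$-set $H=[n]\setminus S$, and let $g$ be its generating polynomial. Note that $g$ need not be log-concave. For $z\ge0$ with $g(z)>0$, put
$$\pi_z(H)=\pi(H)z^H/g(z),\qquad q_x(z)=\pi_z[x\in H].$$
For a set $U$, put $Z(U)=g(\mathbf 1_U)$ and $\pi_U=\pi_{\mathbf 1_U}$.

The complement of a sample from $\pi_z$ follows a reweighting and conditioning of $\mu$. These operations preserve log-concavity [BH20], so facts about $\pi$ derived from log-concavity of $\mu$ apply to every $\pi_z$.

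We mostly work in continuous time. Every element has a rate-one Poisson clock. When the clock of $x\notin H$ rings, $H$ is resampled from $\pi_{H+x}$. This chain $(H_t)$ has generator $\mathcal L=k(P-I)$.

### 2.2 Log-Concave Polynomials

The approximate exchange lemma of [ALOVV21] has constant $2^{O(d)}$ in degree $d$. We apply it to two sets of the support after conditioning on their intersection, which leaves degree at most $m$. In terms of holes it reads as follows.

**Lemma 5** ([ALOVV21]). *There is $\alpha=2^{O(m)}$, $\alpha\ge1$, such that for all $m$-sets $B,B'$ and all $x\in B\setminus B'$, some $j\in B'\setminus B$ satisfies*
$$\pi(B)\pi(B')\le\alpha\,\pi(B-x+j)\,\pi(B'+x-j).$$

**Lemma 6.** *Under any $\pi_z$, with $q_x=q_x(z)$, the following hold.*

1. *For $x\ne y$, $|\operatorname{Cov}(1_{x\in H},1_{y\in H})|\le q_xq_y$.*
2. *If $q_x\le\theta\le1/(2m)$ for all $x\in T$, then $\pi_z[T\subseteq H]\le|T|!\,(2\theta)^{|T|}$.*
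3. *If $\mu$ is Rayleigh, then $\pi_z[T\subseteq H]\le\prod_{x\in T}q_x$ and $\pi_z[T\cap H=\emptyset]\le\prod_{x\in T}(1-q_x)$.*

*Proof.* A homogeneous multiaffine log-concave polynomial $F$ is Lorentzian, and so satisfies $F\,\partial_x\partial_yF\le2\,\partial_xF\,\partial_yF$ on the nonnegative orthant [BH20]. Set the variables $x,y$ to $0$ and the others to $1$. This gives $p_{00}p_{11}\le2p_{01}p_{10}$ for the joint law of the two indicators. Hence the covariance $p_{00}p_{11}-p_{01}p_{10}$ is at most $p_{01}p_{10}\le q_xq_y$. The lower bound $-q_xq_y$ always holds.

For item 2 we may assume $t=|T|\le m$. Let $h_i=\pi_z[|H\cap T|=i]$. Bivariate specializations of Lorentzian polynomials have ultra-log-concave coefficients with no internal zeros [BH20]. Therefore $(t-i)!\,h_i$ is log-concave in $i$, with no internal zeros. Since $h_0\ge1/2$ and $h_1\le t\theta$, its first ratio is at most $2\theta$. Thus $h_t\le t!\,(2\theta)^t$.

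Item 3 follows by conditioning on the elements of $T$ one at a time, since conditioning is a limit of reweightings. ∎

### 2.3 Entropy

Put $\psi(r)=r-1-\log r$ and $d(a,b)=a\log(a/b)-a+b$. We use the elementary bounds
$$\max\Big\{(\sqrt a-\sqrt b)^2,\ \frac{(a-b)^2}{2\max\{a,b\}}\Big\}\le d(a,b)\le\frac{(a-b)^2}{b},\tag{2}$$
and the variational inequality $\mathbb E_\nu X\le \mathrm{KL}(\nu\|\pi)+\log\mathbb E_\pi e^X$. The divergence between two Bernoulli laws is $\mathrm{kl}(a,b)=d(a,b)+d(1-a,1-b)$.

Unless stated otherwise, $\nu$ is a distribution with the same support as $\pi$. Define $g_\nu$, $\nu_z$, $\nu_U$, $Z_\nu(U)$ and the marginals $q'_x(z)$ as we did for $\pi$. Put $f(U)=Z_\nu(U)/Z(U)$, which extends the density $\nu/\pi$ to larger sets. With $W$ ranging over $(m+1)$-sets, define
$$I_0(\nu)=\sum_WZ_\nu(W)\,\mathrm{KL}(\nu_W\|\pi_W)=\mathbb E_{H\sim\nu}\sum_{x\notin H}\psi\Big(\frac{f(H+x)}{f(H)}\Big).$$
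By the chain rule, $I_0/k$ is the relative entropy lost in one down step.

Cryan, Guo and Mousa [CGM21] proved the following: passing from a $k$-set to a uniformly random $\ell$-subset multiplies the relative entropy of any distribution, with respect to a log-concave $\mu$, by at most $\ell/k$. We need two consequences.

**Lemma 7.** *For every $z$,*
$$\sum_xd\big(1-q'_x(z),\,1-q_x(z)\big)\ \le\ \mathrm{KL}(\nu_z\|\pi_z)\ \le\ \mathbb E_{H\sim\nu_z}\sum_{x\notin H:\ z_x>0}\psi\Big(\frac{f(H+x)}{f(H)}\Big).$$

*Proof.* The first inequality is the case $\ell=1$. The case $\ell=k-1$ says that $\mathrm{KL}(\nu\|\pi)\le I_0(\nu)$. For each $W$, the sum $\sum_{H\subset W}\nu(H)\psi(c/f(H))$ is minimized at $c=f(W)$. So this bound remains true if $f(W)$ is replaced by any positive function of $W$.

Apply this to the pair $(\nu_z,\pi_z)$, whose density is a constant multiple of $f$. A set $W$ containing an element with $z_x=0$ contains at most one set of the support, and contributes nothing. ∎

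### 2.4 Spread Distributions

A random set $H$ is *$\rho$-spread* if $\mathbb P[T\subseteq H]\le\rho^{|T|}$ for all $T$. We use the spread lemma of [ALWZ21, FKNP21] in the form of [MNSZ22, Theorem 1.2]. If $\rho<1$ and $|H|\le\ell$, where $\ell\ge2$, then a set containing each element independently with probability $p\ge C\rho\log\ell$ contains a member of the support with probability at least $0.9$.

**Lemma 8.** *Let $H$ be a $\rho$-spread random $m$-set, with $\rho>0$, and let $0<\delta\le1/4$. For some $t=O(\rho\log(m/\delta))$, the elements whose clocks ring during an interval of length $t$ contain a member of the support with probability at least $1-\delta$.*

*Proof.* Take $J=\lceil1/\delta\rceil$ independent copies of $H$ on disjoint ground sets. Split each element into $M$ clones, and let the random set use a uniformly random clone of each of its elements. The result is a $(\rho/M)$-spread $Jm$-set. Apply the spread lemma with $p=1-e^{-t/M}$ and $M$ large. Then $J$ independent trials of our experiment all succeed with probability at least $0.9$, so each fails with probability at most $1/J$. ∎

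## 3 Mixing Time Analysis

In this section we prove Theorems 1 and 2. Let $N_s$ contain each element of $[n]$ independently with probability $s\in(0,1)$. For an independent $H\sim\nu$, the set $U=H\cup N_s$ has law
$$\mathbb P[U=V]=Z_\nu(V)\,s^{|V|-m}(1-s)^{n-|V|}.\tag{3}$$
Given $U$, the law of $H$ is $\nu_U$. Also, the law of $U$ has density $f(U)$ with respect to its law when $H\sim\pi$. Define
$$D_s(\nu)=\mathbb E\,\mathrm{KL}(\nu_U\|\pi_U)=\mathbb E[\log f(H)-\log f(U)],\qquad I_s(\nu)=\mathbb E\sum_{x\notin U}\psi\Big(\frac{f(U+x)}{f(U)}\Big).$$
We view $I_s$ as the Fisher information left after adding noise.

**Lemma 9.** *If $\nu_t$ evolves under $\mathcal L$, then $\frac{d}{dt}D_s(\nu_t)\le I_s(\nu_t)-I_0(\nu_t)$.*

**Lemma 10.** *We have $D_s\le sI_0$ and $I_s\le\frac{1-s}{s}D_s$.*

These two lemmas hold for every $s$. We now fix
$$\kappa=\begin{cases}1&\text{if }\mu\text{ is Rayleigh},\\ m&\text{otherwise},\end{cases}\qquad s=\min\{1/2,\ C_0\kappa q\},$$
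where $C_0\ge2$ is an absolute constant chosen in Section 4. That section proves the next lemma.

**Lemma 11.** *If $s<1/2$, then $D_s\le\frac s2I_0$.*

In all cases $I_s\le I_0/2$. For $s=1/2$ this follows from Lemma 10 alone, and otherwise from Lemmas 10 and 11. Lemma 9 now gives
$$\frac d{dt}D_s(\nu_t)\le-\frac12I_0(\nu_t)\le-\frac1{2s}D_s(\nu_t).\tag{4}$$
The last ingredient, proved in Section 5, bounds the initial value.

**Lemma 12.** *Fix any start and $0<\delta\le1/4$. There are a time $t_1=O(s\log(m/\delta))$ and an event $\mathcal G$, determined by time $t_1$, with $\mathbb P[\mathcal G]\ge1-\delta$, such that the law of $H_{t_1}$ given $\mathcal G$ has full support and satisfies $D_s=O(m^2\log(m/\delta))$.*

*Proof of Theorems 1 and 2, assuming Lemmas 9–12.* If $m>k$, then $q>1/2$ and both theorems are (1). It is therefore enough to prove $t_{\rm mix}(\epsilon)=O(ks\log(m/\epsilon))$. Put $\delta=\epsilon/5$.

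*Spectral gap.* Let $\mathcal L\phi=-\lambda\phi$, where $\phi\ne0$ has mean zero. Take $\nu_t=(1+ce^{-\lambda t}\phi)\pi$. As $c\to0$,
$$D_s(\nu_t)=\tfrac12c^2e^{-2\lambda t}\,\mathbb E\operatorname{Var}_{\pi_U}(\phi)+O(c^3).$$
The expectation is positive, because $U=[n]$ has positive probability. So (4) gives $\lambda\ge1/(4s)$.

*Continuous time.* We use this gap and the standard inequalities $\|\nu-\pi\|_{\rm TV}^2\le\operatorname{Var}_\pi\sqrt f\le\mathrm{KL}(\nu\|\pi)$, the second one inside each $W$. They give
$$\|\nu-\pi\|_{\rm TV}^2\le4s\sum_WZ(W)\operatorname{Var}_{\pi_W}\sqrt f\le4sI_0(\nu).$$
By (4), at some time in $[t,t+s]$ we have $I_0\le2D_s(\nu_t)/s$. Total variation distance is nonincreasing, so $\|\nu_{t+s}-\pi\|_{\rm TV}^2\le8D_s(\nu_t)$. Combining this with Lemma 12 and (4), the law of $H_{t_2}$ is within $2\delta$ of $\pi$ at some time $t_2=O(s\log(m/\delta))$.

*Discrete time.* We use the good-set argument of Basu, Hermon and Peres [BHP17]. The spectrum of $P$ is nonnegative, and its gap $\gamma$ satisfies $1/(4ks)\le\gamma\le1$. Fix an event $F$, and put $\phi=1_F-\pi(F)$ and $j_0=\lceil2\gamma^{-1}\log(1/\delta)\rceil$. For $j\ge j_0$, the function $\lambda^j(1-\lambda)$ increases on $[0,1-\gamma]$. Hence
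$$\Big\|\sup_{j\ge j_0}|P^j\phi|\Big\|_{L^2(\pi)}\le\sum_{j\ge j_0}\|P^j(I-P)\phi\|_{L^2(\pi)}\le\sum_{j\ge j_0}\gamma(1-\gamma)^j\le\delta^2.$$
So the set $\mathcal K$ of states where this supremum is at most $\delta$ has $\pi(\mathcal K)\ge1-\delta$.

Thus $H_{t_2}\in\mathcal K$ with probability at least $1-3\delta$. The number of steps taken by time $t_2$ is Poisson with mean $kt_2$, and exceeds $j_1=\lceil2kt_2+\log(1/\delta)\rceil$ with probability at most $\delta$. The discrete walk therefore visits $\mathcal K$ by step $j_1$ with probability at least $1-4\delta$. By the strong Markov property, $|P^{j_0+j_1}\phi|\le5\delta$ at every state. Finally, $j_0+j_1=O(ks\log(m/\epsilon))$. ∎

*Proof of Lemma 9.* Put $G(A)=\mathbb E\log f(A\cup N_s)$. Since $D_s$ is a difference of two relative entropies,
$$\frac d{dt}D_s=\mathbb E_\nu[\mathcal L(\log f-G)]=\sum_WZ_\nu(W)\,(\mathbb E_{\pi_W}-\mathbb E_{\nu_W})[\log f-G].$$
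Fix $W$. For $H\subset W$ let $a(H)=\log(f(H)/f(W))$ and $b(H)=G(W)-G(H)$. Then $\log f-G$ differs from $a+b$ by a constant, and $\nu_W=e^a\pi_W$. We have
$$\mathbb E_{\pi_W}[a+b]\le\mathbb E_{\pi_W}[e^{a+b}]-1=\mathbb E_{\nu_W}[e^b]-1,$$
and so
$$(\mathbb E_{\pi_W}-\mathbb E_{\nu_W})[a+b]\le-\mathrm{KL}(\nu_W\|\pi_W)+\mathbb E_{\nu_W}\psi(e^b).$$
Summing over $W$ gives
$$\frac d{dt}D_s\le-I_0+\mathbb E_{H\sim\nu}\sum_{x\notin H}\psi\big(e^{G(H+x)-G(H)}\big).$$
The function $b\mapsto\psi(e^b)$ is convex. By Jensen's inequality over $N_s$, the last term is at most $I_s$. ∎

*Proof of Lemma 10.* Apply the upper bound of Lemma 7 with $z=\mathbf 1_U$. Given $H$, each $x\notin H$ lies in $U$ with probability $s$, so $D_s\le sI_0$.

For $x\in V$, write $q_x,q'_x$ for the marginals at $\mathbf 1_V$. By (3),
$$\mathbb P[U=V-x]=\frac{1-s}s(1-q'_x)\,\mathbb P[U=V],\qquad \frac{f(V)}{f(V-x)}=\frac{1-q_x}{1-q'_x}.$$
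Reindexing the sum that defines $I_s$ gives
$$I_s=\frac{1-s}s\,\mathbb E\sum_xd\big(1-q'_x(\mathbf 1_U),1-q_x(\mathbf 1_U)\big).$$
The lower bound of Lemma 7 completes the proof. ∎

## 4 Adaptive Localization

In this section we prove Lemma 11. Put $A=4e^9$, $c_0=1/(32A)$, $C_0=128/c_0$ and $\Theta=c_0/\kappa$. We first show that elements with small marginals carry little information.

**Lemma 13.** *For every $z$, with all marginals evaluated at $z$,*
$$\sum_{x:\ q_x\le\Theta}(q'_x-q_x)^2\le\tfrac14\mathrm{KL}(\nu_z\|\pi_z).$$

*Proof.* Write $K=\mathrm{KL}(\nu_z\|\pi_z)$. We claim that $\sum_xd(q'_x,q_x)\le2\kappa K$. When $\kappa=m$, this follows from data processing applied to a uniformly random hole.

In the Rayleigh case, expanding the product and using Lemma 6(3) gives
$$\mathbb E_{\pi_z}\exp\Big(\sum_xa_x1_{x\in H}\Big)\le\prod_x\big(1+q_x(e^{a_x}-1)\big)\qquad\text{for }a\ge0.$$
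The variational inequality then yields $\sum_{x:q'_x>q_x}\mathrm{kl}(q'_x,q_x)\le K$. The same argument with the indicators $1_{x\notin H}$ covers the other elements. Since $d\le\mathrm{kl}$, the claim follows.

By (2), the elements with $q_x\le\Theta$ and $q'_x\le A\Theta$ contribute at most $4A\kappa\Theta K=K/8$ to the sum in the lemma.

Let $B=\{x:q_x\le\Theta,\ q'_x>A\Theta\}$. Put $X=9\sum_{x\in B\cap H}q'_x$ and $\sigma=e^9\Theta\sum_{x\in B}q'_x$. Since $e^{9q'_x}-1\le e^9q'_x$,
$$\mathbb E_{\pi_z}e^X\le\sum_{T\subseteq B}\pi_z[T\subseteq H]\prod_{x\in T}e^9q'_x.$$
In the Rayleigh case this is at most $e^\sigma$. Otherwise $\sigma\le e^9c_0\le1/4$, and Lemma 6(2) bounds it by $\sum_{t\ge0}(2\sigma)^t\le e^{4\sigma}$. In both cases,
$$9\sum_{x\in B}(q'_x)^2\le K+4\sigma\le K+\sum_{x\in B}(q'_x)^2.$$
So $B$ also contributes at most $K/8$. ∎

**The process.** Fix a continuous threshold $\Theta_u\in(0,1/2]$ for $0\le u\le u_1$. Draw $H\sim\nu$. Give each $x\notin H$ an independent exponential variable $\xi_x$ of mean one, and put $\xi_x=\infty$ for $x\in H$. Start at $z=\mathbf 1$ and let
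$$\frac{dz_x}{du}=r_xz_x,\qquad r_x=\min\Big\{1,\ \Big(2-\frac{2q_x(z)}{\Theta_u}\Big)_+\Big\}.$$
When $\log z_x$ reaches $\xi_x$, we *kill* $x$ by setting $z_x=0$. Thus a living non-hole is killed at rate $r_x$. We have $r_x=1$ when $q_x\le\Theta_u/2$, and $r_x=0$ when $q_x\ge\Theta_u$.

Given $H$, the likelihood of a trajectory vanishes if $H$ contains a killed element. Otherwise it depends on $H$ only through the factor $\prod_{x\notin H,\,z_x>0}z_x^{-1}$. So it is proportional to $z^H$, and the law of $H$ given the trajectory is $\nu_z$. Define
$$R(u)=\mathbb E\,\mathrm{KL}(\nu_z\|\pi_z)=\mathrm{KL}(\nu\|\pi)-\mathbb E\log\frac{g_\nu(z)}{g(z)}.$$

Between jumps, $\log(g_\nu/g)$ has derivative $\sum_xr_x(q'_x-q_x)$. Given the trajectory, a living $x$ is killed at rate $r_x(1-q'_x)$, and this adds $\log\frac{1-q'_x}{1-q_x}$. Hence $-R'=\mathbb E\sum_xr_x\,d(1-q'_x,1-q_x)$. By (2),
$$\frac12\,\mathbb E\sum_xr_x(q'_x-q_x)^2\ \le\ -R'(u)\ \le\ 2\,\mathbb E\sum_xr_x(q'_x-q_x)^2.\tag{5}$$

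*Proof of Lemma 11.* Here $s=128q/\Theta$. Define $u_0,u_1$ by $e^{-u_0}=s$ and $e^{-u_1}=s/16$, and take $\Theta_u=\Theta e^{-(u_1-u)/2}$.

Since $\log z_x\le u$, the trajectory up to time $u_0$ is a function of the variables $\min\{\xi_x,u_0\}$. The set $\{x:\xi_x>u_0\}$ is distributed as $H\cup N_s$. Given this set, those variables are independent of $H$. Data processing therefore gives $D_s\le R(u_0)$. By (5) and Lemma 13 we have $-R'\le R/2$, and so
$$D_s\le4R(u_1).\tag{6}$$

Now condition on $H$ and fix $x\notin H$. Let $C$ be the covariance matrix of $\pi_z$. The flow changes $q_x$ at rate $\sum_yr_yC_{xy}$, and killing $y$ changes it by $-C_{xy}/(1-q_y)$. The drift of $q_x$ is thus
$$\sum_{y\in H}r_yC_{xy}-\sum_{y\notin H}r_yC_{xy}\frac{q_y}{1-q_y}.$$
Only elements with $q_y\le\Theta_u$ contribute, and the term $y=x$ is nonpositive.

- In the Rayleigh case the first sum is nonpositive. Since $|H|$ is constant, $\sum_{y\ne x}|C_{xy}|=C_{xx}\le q_x$. So the drift is at most $2\Theta_uq_x$.
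- In general, Lemma 6(1) and $|H|=\sum_yq_y=m$ bound the drift by $3m\Theta_uq_x$.

Because $\int_0^{u_1}\Theta_u\,du\le2\Theta$, both cases give $\mathbb E[q_x\mid H]\le e^{6c_0}q\le2q$ at all times.

Let $w(u)=\mathbb P[z_x>0\mid H]$. From $r_x\ge1-2q_x/\Theta_u$ we get $w'\le-w+4q/\Theta_u$. Integrating,
$$w(u_1)\le e^{-u_1}+8q/\Theta=s/8.$$
This holds for every $H$ and every $x\notin H$. The upper bound of Lemma 7 now gives $R(u_1)\le\frac s8I_0$, and (6) finishes the proof. ∎

## 5 Arbitrary Starting Sets

In this section we prove Lemma 12. Put $o_x(z)=\partial_xg(z)/g(z)$ and $\Lambda=(m+1)\alpha$, so that $\log\Lambda=O(m)$. We begin with two consequences of approximate exchange.

**Lemma 14.** *For $0<z\le z'$, every element $x$, every $(m+1)$-set $W$ and every $y\in W$,*
$$o_x(z')\le\Lambda\,o_x(z),\qquad \pi(W-y)\,o_y(z)\le\alpha\sum_{j\in W-y}\pi(W-j)\,o_j(z).$$

*Proof.* Expand $\partial_xg(z')\,g(z)$ into terms $\pi(B)\pi(B')(z')^{B-x}z^{B'}$ with $x\in B$. The terms with $x\in B'$ sum to at most $g(z')\,\partial_xg(z)$, because $z_x\le z'_x$. If $x\notin B'$, then Lemma 5 and $z_j\le z'_j$ bound the term by $\alpha$ times the term of $g(z')\,\partial_xg(z)$ indexed by $(B-x+j,\,B'+x-j)$. Each such pair arises at most $m$ times. This proves the first inequality.

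For the second, apply Lemma 5 to each $B\ni y$ and $B'=W-y$. Multiply by $z^{B-y}$ and sum over $B$. ∎

Let $A_t$ consist of $H_0$ and all elements whose clocks have rung by time $t$. Then $H_t\subseteq A_t$.

**Lemma 15.** *For every start, $t\ge0$ and $0<\sigma<1$, with $N_\sigma$ independent of the walk,*
$$\mathbb E\big(\log Z(A_t)-\log Z(H_t\cup N_\sigma)\big)_+=O\big(m^2(1+t/\sigma)\big).$$

*Proof.* Write $N=N_\sigma$. For a small $\zeta>0$, define
$$z^0=\mathbf 1_N+\zeta\mathbf 1,\qquad\eta=\Lambda^{-2},\qquad h(V)=\log g(z^0+\eta\mathbf 1_V),\qquad\ell_x=\min\{1,o_x(z^0)\}.$$
For $x\notin V$ we have $h(V+x)-h(V)=\log(1+\eta\,o_x(z^0+\eta\mathbf 1_V))$.

We first bound $\sum_x\ell_x$, by the usual sampling argument (compare [GW01]). Let $\bar o_x=o_x(\mathbf 1_{N-x}+\zeta\mathbf 1)$. It is independent of the event $x\in N$, and $\ell_x\le\min\{1,\bar o_x\}$. If $x\in N$, then $q_x(z^0)\ge\bar o_x/(1+\bar o_x)\ge\frac12\min\{1,\bar o_x\}$. The marginals sum to $m$, so
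$$\mathbb E\sum_x\ell_x\le2m/\sigma.\tag{7}$$

Now condition on $N$ and follow $\Delta_t=h(A_t)-h(H_t)$. It is nonnegative and starts at zero. A step of the walk first adds an element $x$, forming $W=H+x$. It then discards $y\in W$ with probability $p_y=\pi(W-y)/Z(W)$.

*Adding $x$.* If $x$ is already in $A_t$, then $\Delta$ does not increase. Otherwise, by Lemma 14, the increase is at most $\log\Lambda$, and also at most $\eta\Lambda\,o_x(z^0)$. So it is $O(m)\,\ell_x$.

*Discarding $y$.* The increase is $\log(1+\eta\,o_y(z^y))$, where $z^y=z^0+\eta\mathbf 1_{W-y}$. Call $j\in W$ *heavy* if $\ell_j=1$, and *light* otherwise. Put
$$a=\sum_{j\text{ heavy}}p_j,\qquad b=\sum_{j\text{ light}}p_j\ell_j.$$
For light $j$, Lemma 14 gives $\eta\,o_j(z^y)\le\ell_j/\Lambda$. So light choices of $y$ contribute at most $b$ to the expected increase.

For heavy $j\in W-y$ we have $\eta\,o_j(z^y)\le q_j(z^y)\le1$. The second inequality of Lemma 14 then gives
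$$\sum_{y\text{ heavy}}p_y\,\eta\,o_y(z^y)\le(m+1)\alpha\,(a+b/\Lambda)=\Lambda a+b.$$
By Jensen's inequality, when $a>0$ the heavy choices contribute at most
$$a\log(1+\Lambda+b/a)\le a\log(1+\Lambda)+b.$$
Altogether the expected increase is $O(m)(a+b)=O(m)\,\mathbb E\ell_y$.

Each discarded element was either in $H_0$ or was added since it was last discarded. So the total of $\ell$ over discards is at most $m$ plus its total over additions. The latter has expectation at most $t\sum_x\ell_x$. With (7), we obtain $\mathbb E\Delta_t=O(m^2(1+t/\sigma))$, uniformly in $\zeta$.

Finally, $h(A_t)\ge\log Z(A_t)+m\log\eta$, and $\lim_{\zeta\to0}h(H_t)\le\log Z(H_t\cup N)+m\log2$. Since $m\log(2/\eta)=O(m^2)$, letting $\zeta\to0$ proves the lemma. ∎

*Proof of Lemma 12.* The distribution $\pi$ is $2s$-spread. This is trivial if $s=1/2$, and follows from Lemma 6 otherwise.

We first show that for some $t_0=O(s\log(m/\delta))$, the event
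$$\mathcal G=\{Z(A_{t_0})\ge\delta s^m/4\}$$
has probability at least $1-\delta$. We use the planting trick, as in [MNSZ22]. The clocks that ring by time $-\log(1-s)\le2s$ form a copy $N$ of $N_s$. For an independent $B\sim\pi$, equation (3) gives
$$\mathbb P[Z(B\cup N)<\delta s^m/4]\le\delta/4.$$
So with probability at least $1-\delta/2$ over $N$, the sets $B$ with $Z(B\cup N)\ge\delta s^m/4$ have $\pi$-measure at least $1/2$. Conditioned on this family, $\pi$ is $4s$-spread. By Lemma 8, the clocks ringing in a further time $O(s\log(m/\delta))$ cover one of its members with probability at least $1-\delta/2$. This proves the claim.

For $t>t_0$, let $\nu_t$ be the law of $H_t$ given $\mathcal G$. It evolves under $\mathcal L$ and has full support. Put $t_1=t_0+s$, and let $t_0<t\le t_1$ and $0<\sigma\le s$. Lemma 15 gives
$$\mathbb E_{H\sim\nu_t}\log Z(H\cup N_\sigma)\ge m\log s-\log(4/\delta)-O\big(m^2(1+t_1/\sigma)\big).$$
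In the other direction, for every $m$-set $H$,
$$\mathbb E\,Z(H\cup N_s)\le\sum_{T\subseteq H}\mathbb P_{B\sim\pi}[T\subseteq B]\,s^{m-|T|}\le(3s)^m.$$
Couple the noise so that $N_\sigma\subseteq N_s$. Since $Z_{\nu_t}$ is increasing,
$$D_s-D_\sigma\le\mathbb E\log Z(H\cup N_s)-\mathbb E\log Z(H\cup N_\sigma)\le Ms/\sigma,$$
where $M=O(m^2\log(m/\delta))$. By Lemma 10, $D_s\le\sigma I_0+Ms/\sigma$.

As long as $D_s\ge2M$, we may take $\sigma=2Ms/D_s$ and obtain $I_0\ge D_s^2/(4Ms)$. Then (4) gives
$$\frac d{dt}\frac1{D_s}\ge\frac1{8Ms}.$$
As $D_s$ is nonincreasing, $D_s(\nu_{t_1})\le8M$, whatever its earlier value. ∎

## 6 Bases of Arbitrary Matroids

In this section we prove Theorem 3. Without negative correlation, we no longer bound each marginal for each fixed $H$. Instead we bound the number of large marginals by the relative entropy.

Let $\mu$ be uniform on the bases of a matroid, and put $L=\log n$. Since $q\ge1/n$, bound (1) lets us assume that $n$ is large.

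**Lemma 16.** *For every $\nu$, we have $\mathrm{KL}(\nu\|\pi)\le6L^{28}q\,I_0(\nu)+n^{-2}$.*

*Proof of Theorem 3, assuming Lemma 16.* By continuity, the lemma also holds when $\nu$ has smaller support. One step of $P$ decreases the relative entropy by at least $I_0/k$, and the initial relative entropy is at most $n$. After $O(kqL^{29})$ steps it is at most $2n^{-2}$. By Pinsker's inequality the distance to stationarity is then at most $1/n$, from every start. Submultiplicativity [LP17] gives the theorem. ∎

Here $\pi$ is uniform on the bases of the dual matroid, so $g$ is log-concave as well. We use two consequences of the matroid structure.

First, the theorem of [CGM21] applies to both $\pi_z$ and its complement. For any distribution $\nu'$ with marginals $q'$, it gives
$$\sum_xd(q'_x,q_x)\le\mathrm{KL}(\nu'\|\pi_z),\qquad\sum_x\mathrm{kl}(q'_x,q_x)\le2\,\mathrm{KL}(\nu'\|\pi_z).\tag{8}$$

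Second, if the nonzero entries of $z$ lie in $[1,n]$, then
$$\text{each possible value of }H\cap T\text{ has }\pi_z\text{-probability at least }n^{-3|T|}.\tag{9}$$
Indeed, if $x$ is neither a loop nor a coloop, a single exchange changes its membership in any basis. This map is at most $n$-to-one and changes weights by a factor of at most $n$. So both outcomes for $x$ have probability at least $1/(1+n^2)$. Applying this in successive minors gives (9).

*Proof of Lemma 16.* If $q\ge L^{-20}$, use $\mathrm{KL}(\nu\|\pi)\le I_0$. Otherwise run the process of Section 4 with
$$\Theta_u=L^{15}qe^u,\qquad e^{-u_1}=L^{20}q.$$
Then $\Theta_u\le L^{-5}$ and $u_1\le L$, and the nonzero entries of $z$ lie in $[1,n]$.

*Step 1: reduction to counting large marginals.* The refined Pinsker inequality of [OW05] states that $\mathrm{kl}(a,b)\ge\frac{\log((1-b)/b)}{1-2b}(a-b)^2$. For $b\le1/4$, this is at least $\frac12\log(1/b)(a-b)^2$. With (5) and (8), we get $-R'\le8R/\log(1/\Theta_u)$. Integrating gives $R(0)\le L^8R(u_1)$.

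At time $u_1$, let $F=\{x:0<z_x<e^{u_1-1}\}$. Split $\mathrm{KL}(\nu_z\|\pi_z)$ by the chain rule, first revealing $H\cap F$. By (9), this first part is at most $3L|F|$. For the rest, apply the upper bound of Lemma 7 to the conditioned distributions. Only elements with $z_x\ge e^{u_1-1}$ contribute to it. Given $H$, a non-hole is such an element with probability at most $\mathbb P[\xi_x>u_1-1]\le e^{1-u_1}$.

Let $b(u)$ be the number of elements with $q_x>\Theta_u/2$. Each element of $F$ had $r_x<1$ for at least one unit of time, so $|F|\le\int_0^{u_1}b(u)\,du$. We conclude that
$$R(0)\le eL^{28}qI_0+3L^9\int_0^{u_1}\mathbb E\,b(u)\,du.\tag{10}$$

*Step 2: a potential.* We measure how far $\pi_z$ is from being spread. Put $p=10L$ and $\theta_u=6qe^{u/L}\le17q$. For $T\subseteq[n]$, write $\partial^T=\prod_{x\in T}\partial_x$ and define
$$M_T=\frac{\partial^Tg(z)}{g(z)},\qquad\omega_T=\Big(\frac{M_T}{\theta_u^{|T|}}\Big)^p,\qquad\Gamma=\frac1p\log\sum_T\omega_T\ \ge0.$$
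At time zero, log-concavity of $g$ gives $q^{-|T|}M_T\le g(\mathbf 1+\mathbf 1_T/q)\le e^{|T|}$. Hence $\Gamma(0)\le n2^{-p}\le n^{-5}$.

We claim that
$$b(u)\le4\Gamma/\Theta_u.\tag{11}$$
Suppose $b=b(u)\ge1$. Under $\pi_z$, let $X$ count the holes among these $b$ elements, and put $j=\lceil b\Theta_u/4\rceil$. Since $\mathbb EX\ge b\Theta_u/2$, convexity gives
$$\mathbb E[X(X-1)\cdots(X-j+1)]\ge(b\Theta_u/4)^j.$$
So some $j$-set $T$ has $z^TM_T=\pi_z[T\subseteq H]\ge(\Theta_u/4)^j$. As $z^T\le e^{uj}$, we get $M_T/\theta_u^j\ge(L^{15}/68)^j\ge e^j$. Thus $\Gamma\ge j$, which proves (11).

*Step 3: the drift of the potential.* Fix $T$ with $M_T>0$. Put $q_{y|T}=z_yM_{T+y}/M_T$ for $y\notin T$, and $q_{y|T}=0$ for $y\in T$. With the convention $0/0=0$, define
$$h_y=\frac{(q_y-q_{y|T})^2}{\max\{q_y,q_{y|T}\}},\qquad\text{and, when }r_y>0,\qquad a_y=\frac{q_y-q_{y|T}}{1-q_y}.$$

Obtain $z'$ from $z$ by changing the zero entries in $T$ to one. Both $\pi_z$ and $\pi_{z'}(\cdot\mid T\subseteq H)$ arise from $\pi_{z'}$ by fixing elements of $T$. By (9), each has relative entropy at most $3L|T|$ with respect to $\pi_{z'}$. Using (8), (2) and the triangle inequality,
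$$\sum_{y\notin T}\big(\sqrt{q_y}-\sqrt{q_{y|T}}\big)^2\le12L|T|,\qquad\text{and so}\qquad\sum_yh_y\le49L|T|.\tag{12}$$

Let $\langle\cdot\rangle$ denote the average over $T$ with weights $\omega_T$. The flow changes $\log M_T$ at rate $-\sum_yr_y(1-q_y)a_y$. Killing $y$ multiplies $M_T$ by $1+a_y$, where $-1\le a_y\le2\Theta_u\le1/p$. In this range $(1+a)^p\le1+pa+p^2a^2$, so the jump in $\Gamma$ is at most $\langle a_y+pa_y^2\rangle$. Including the growth of $\theta_u$, the drift of $\Gamma$ is at most
$$\Big\langle\sum_yr_y\big[a_y(q_y-q'_y)+pa_y^2\big]-\frac{|T|}L\Big\rangle.$$

Put $\beta_u=17qe^u$, so that $\theta_uz_y\le\beta_u$. If $q_{y|T}>2\beta_u$, then $\omega_{T+y}\ge2^p\omega_T$. Such pairs $(T,y)$ therefore contribute at most $n(1+p)2^{-p}\le n^{-5}$. All other pairs with $r_y>0$ have $a_y^2\le4\Theta_uh_y$, and fall into two cases.

- If $q_y>4\beta_u$, then $a_y\ge q_y/2>0$, so $a_y(q_y-q'_y)\le2a_y^2$.
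- If $q_y\le4\beta_u$, then $a_y^2\le16\beta_uh_y$, so $a_y(q_y-q'_y)\le h_y/L^3+4\beta_uL^3(q_y-q'_y)^2$.

The total coefficient of $h_y$ is at most $4(p+2)\Theta_u+L^{-3}=O(L^{-3})$. By (12), these terms are absorbed by $|T|/L$. The lower bound in (5) now gives
$$\frac d{du}\mathbb E\Gamma\le n^{-5}-8\beta_uL^3R'(u).$$
Since $\beta_u$ increases, $\mathbb E\Gamma(u)\le(1+L)n^{-5}+8\beta_uL^3R(0)$.

By (11), $\mathbb E\,b(u)\le n^{-3}+O(L^{-12})R(0)$. Substituting in (10),
$$R(0)\le eL^{28}qI_0+3L^{10}n^{-3}+O(L^{-2})R(0).$$
Since $R(0)=\mathrm{KL}(\nu\|\pi)$ and $n$ is large, the lemma follows. ∎

## 7 Lower Bounds

*Proof of Proposition 4.* We use the bound $t_{\rm mix}(\epsilon)\ge(\gamma^{-1}-1)\log\frac1{2\epsilon}$, where $\gamma$ is the spectral gap [LP17, Theorem 12.5]. In both constructions below, we reach the desired $k$ by adding elements that are never holes.

(1) Choose $x$ with $\pi[x\in H]=q$. Its indicator has variance $q(1-q)$. Its Dirichlet form is at most $(1-q)/k$, because $x$ must be selected in order to leave $S$. Hence $\gamma\le1/(kq)$.

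(2) Take $m$ blocks of size $b$, each with one independent uniformly random hole. This distribution is strongly Rayleigh and has $q=1/b$. A step selects any given block with probability $(b-1)/k$.

After $\lfloor\frac k{4b}\log m\rfloor$ steps, each block is untouched with probability at least $m^{-1/3}$. These events are negatively correlated, so with probability $1-o(1)$ at least $m^{2/3}/2$ blocks are untouched. Given the sequence of selected blocks, the blocks are independent. Each has its hole in the initial position with probability at least $1/b$, since its walk has nonnegative spectrum.

With probability $1-o(1)$, the number of holes in their initial positions is therefore at least $m/b+m^{2/3}/5$. Under $\pi$, this number has mean $m/b$ and variance at most $m$. So the walk has not mixed.

(3) Take disjoint sets $X,Y$ of size $b$. Choose $i\in\{0,\dots,m\}$ with probability proportional to $\binom{2b-m}{b-i}$. Then place $i$ holes uniformly in $X$ and $m-i$ holes uniformly in $Y$. Up to a scalar and a monomial factor, $g_\mu$ is the polarization of
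$$\sum_{i=0}^m\binom{2b-m}{b-i}v^{b-i}w^{b-m+i}.$$
These coefficients are ultra-log-concave with no internal zeros. So this polynomial and its polarization are Lorentzian [BH20], and $\mu$ is log-concave. By symmetry, $q=m/(2b)$.

Consecutive coefficients have ratio $1+O(m/b)$, and $b\ge m^2$. Thus all values of $i$ have comparable probabilities, and $\operatorname{Var}(i)=\Omega(m^2)$. A step changes $i$ by at most one, and does so with probability at most $2b/k$. Hence $\gamma^{-1}=\Omega(km^2/b)=\Omega(kqm)$. ∎
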